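\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbb #1}}
\newcommand\tint{{\textstyle\int}}

\begin{document}

\title{A short proof of integrability for a family of
bi-Hamiltonian two field systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of De Sole, Kac and Turhan
on the integrability of the bi-Hamiltonian hierarchies attached to a
$6$-parameter family of Poisson structures in two fields.
The conserved densities are the coefficients of one explicit power series,
and they are independent because the Poisson pencil has no polynomial
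kernel vector of the relevant kind.
The proof also settles a conjecture of these authors on the densities.
\end{abstract}

\section{Introduction}\label{sec:1}

De Sole, Kac and Turhan \cite{DSKT14} studied the Lenard-Magri recursion
\begin{equation}\label{eq:LM}
H_0\,\delta h_n=H_1\,\delta h_{n-1}\,,\qquad n\geq0\,,\quad h_{-1}=0\,,
\end{equation}
for pairs $(H_0,H_1)$ in the family of compatible Poisson structures
\begin{equation}\label{eq:family}
\begin{pmatrix}
U'+2U\partial+c\partial^3 & V\partial+\gamma\partial^2\\
\partial\circ V-\gamma\partial^2 & \epsilon\partial
\end{pmatrix},
\qquad U=au+\frac{\alpha}{2}\,,\quad V=av+\beta\,,
\end{equation}
where $a,\alpha,\beta,\gamma,\epsilon,c$ are constants.
Their main result is that, if $H_0$ is non-degenerate and its parameters
satisfy $\epsilon c+\gamma^2=0$, then, trivial cases aside,
\eqref{eq:LM} produces infinitely many linearly independent integrals of motion
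in involution. The resulting hierarchies contain extensions of the Ito,
Kupershmidt, Fokas-Liu, Kaup-Broer and Antonowicz-Fordy equations.

Their proof shows that $H_0$ is strongly skew-adjoint in the sense of
\cite{DSKT13}. It then uses the theory of \cite{BDSK09} to solve the recursion
in closed $1$-forms, and to find primitives of these forms in a larger algebra.
Linear independence takes five separate degree computations.
We prove the same result (Theorem \ref{thm:main}) without these tools,
by working with the pencil $H_0-zH_1$.

First, the equation for its kernel has two first integrals.
Setting them equal to constants, we get a recursion that requires no
integration (Lemma \ref{lem:solve}). The same two equations are the
Euler-Lagrange equations of an explicit Lagrangian, and its critical value
generates the conserved densities (Lemma \ref{lem:action}).

Second, a linear relation among the flows would give a kernel vector polynomial
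in $z$ (Lemma \ref{lem:truncate}). The first integrals rule this out
(Section \ref{sec:5}).

The densities are obtained in the original algebra, as conjectured in
\cite[Rem.4.2]{DSKT14}. We also get the exact condition for linear independence.
It excludes one degenerate situation, in which the recursion stops although
$H_1\neq0$ (Remark \ref{rem:sharp}). The general results of
\cite[Sec.2]{DSKT14} on strongly skew-adjoint operators are neither used
nor reproved here.

The closest earlier argument is due to Falqui \cite[Sec.3.1]{Fal06}.
For a particular pencil in \eqref{eq:family}, with $c=0$, he writes down
the two first integrals, solves them recursively and identifies the Casimir.
Section \ref{sec:4} extends his method to all the pairs of \cite{DSKT14}.
Casimirs of pencils go back to \cite{GZ93}, and the passage from a finite
Lenard-Magri chain to a polynomial Casimir is standard, see \cite{Fal03}.
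Equation \eqref{eq:GD} below is the Gelfand-Dickey equation \cite{GD75}.
Its form with coefficients depending on the spectral parameter is used in
\cite{AF89}, and it is expanded at the zeros of its leading coefficient in
\cite{BKM22}. The quantities $p$ and $Q$, and the arguments by differential
order, are from \cite[Sec.3]{DSKT14}.
What we add is the uniform construction through a Lagrangian,
and the proof of independence.

The ground field $\mb F$ is any field of characteristic zero.

\section{The Lenard-Magri scheme and the Poisson pencil}\label{sec:2}

\subsection{Differential functions and variational derivative}

Let $R=\mb F[u,v,u',v',\dots]$, with total derivative $\partial A=A'$.
Until Section \ref{sec:6}, $\mc V$ is one of the algebras
$R$, $R[v^{-1}]$, $R[Q_0^{-1/2}]$ specified in Section \ref{sec:3}.
Each of them is a domain, and its constants are $\ker\partial=\mb F$.
The class of $A$ in $\mc V/\partial\mc V$ is written $\tint A$.

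If $A$ depends on at least one of the variables $u^{(n)},v^{(n)}$,
we call \emph{top variable} of $A$ a variable $w=u^{(r)}$ or $v^{(r)}$
with $\frac{\partial A}{\partial w}\neq0$ and $r$ maximal. By the chain rule,
\begin{equation}\label{eq:top}
\frac{\partial A'}{\partial w'}
=\frac{\partial A''}{\partial w''}
=\frac{\partial A}{\partial w}\,,
\qquad
\frac{\partial A}{\partial w''}=\frac{\partial A'}{\partial w''}=0\,.
\end{equation}

Let $\dot u,\dot v$ be new differential indeterminates, and put
$$
\dot A=\sum_{n\geq0}\Big(
\frac{\partial A}{\partial u^{(n)}}\,\dot u^{(n)}
+\frac{\partial A}{\partial v^{(n)}}\,\dot v^{(n)}\Big)\,.
$$
The map $A\mapsto\dot A$ is a derivation commuting with $\partial$.
The \emph{variational derivative} $\delta A$ is the unique pair
$(F_1,F_2)\in\mc V^2$ such that $\dot A-F_1\dot u-F_2\dot v$ is the total
derivative of an expression linear in the dotted variables.
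All these operations act on power series in $z$ coefficientwise.

\subsection{Integrals of motion in involution}

Let $H_0,H_1$ be skew-adjoint $2\times2$ matrix differential operators, with
brackets $\{\tint A,\tint B\}_i=\tint\delta B\cdot H_i\delta A$.
The next lemma is classical \cite{Mag78}.

\begin{lemma}\label{lem:lenard}
If \eqref{eq:LM} holds, then $\{\tint h_j,\tint h_n\}_i=0$ for all $j,n\geq0$
and $i=0,1$. If moreover $H_0$ is a Poisson structure, then the evolutionary
vector fields $P_n=H_0\delta h_n$ commute.
\end{lemma}
\begin{proof}
For $j\geq1$, skew-adjointness and \eqref{eq:LM} give
$$
\{\tint h_j,\tint h_n\}_0=\{\tint h_{j-1},\tint h_n\}_1
=\{\tint h_{j-1},\tint h_{n+1}\}_0\,.
$$
Iterating, we reach $\{\tint h_0,\tint h_{n+j}\}_0$, which vanishes because
$H_0\delta h_0=0$. For a Poisson structure, the map sending a functional to its
Hamiltonian vector field is a Lie algebra homomorphism \cite[Sec.1]{BDSK09}.
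This gives the last claim.
\end{proof}

\subsection{Linear relations and polynomial kernel vectors}

Put $H=H_0-zH_1$. For $\xi=\sum_{n\geq0}\xi_nz^n\in\mc V^2[[z]]$,
the equation $H\xi=0$ says that $H_0\xi_0=0$ and $H_0\xi_n=H_1\xi_{n-1}$
for $n\geq1$.

\begin{lemma}\label{lem:truncate}
Suppose that $H\xi=0$ and that the vectors $H_1\xi_n$, $n\geq0$, are linearly
dependent over $\mb F$. Then $H\eta=0$ for some polynomial $\eta\in\mc V^2[z]$
with constant term $\xi_0$.
\end{lemma}
\begin{proof}
Write a relation as $H_1(\xi_d+b_1\xi_{d-1}+\dots+b_d\xi_0)=0$. The series
$$
\sum_{n\geq0}\eta_nz^n=(1+b_1z+\dots+b_dz^d)\,\xi
$$
is killed by $H$, and the relation reads $H_1\eta_d=0$.
Hence $\eta=\sum_{n\leq d}\eta_nz^n$ satisfies $H\eta=-z^{d+1}H_1\eta_d=0$.
\end{proof}

\section{The $6$-parameter family and its first integrals}\label{sec:3}

\subsection{Statement of the theorem}

Let $H_i$, $i=0,1$, be the operator \eqref{eq:family} with parameters
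$a_i,\alpha_i,\beta_i,\gamma_i,\epsilon_i,c_i\in\mb F$.
The pencil $H=H_0-zH_1$ is again of the form \eqref{eq:family}.
From now on, letters without subscript refer to $H$, so that
$$
a=a_0-za_1\,,\quad \alpha=\alpha_0-z\alpha_1\,,\quad\dots\,,\quad c=c_0-zc_1\,.
$$
We set
\begin{equation}\label{eq:pQ}
p=\epsilon c+\gamma^2\in\mb F[z]\,,\qquad
Q=\epsilon U-\tfrac12V^2-\gamma V'\in R[z]\,,
\end{equation}
and we write $p_0,Q_0,V_0$ for the values of $p,Q,V$ at $z=0$.

Suppose that $a_0,a_1$ are not both zero. By rescaling the operators, adding to
$H_1$ a multiple of $H_0$, and shifting $u,v$ by constants, we can arrange one
of the following:
\begin{equation}\label{eq:normal}
\text{(A)}\quad a_0=1,\ \ a_1=\alpha_0=\beta_0=0\,;
\qquad\quad
\text{(B)}\quad a_0=0,\ \ a_1=1\,.
\end{equation}
Thus $a=1$ in case A and $a=-z$ in case B.
The hierarchies of \cite[Sec.4--5]{DSKT14} have $p_0=0$ and $h_0=v$,
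and they are of three types:
\begin{equation}\label{eq:cases}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
\text{case} & \text{condition} & \mc V & h_1\\ \hline
\text{A1} & \epsilon_0=0 & R[v^{-1}] &
\frac uv-\frac{c_0}2\frac{(v')^2}{v^3}\\
\text{A2} & \epsilon_0\neq0 & R[Q_0^{-1/2}] & Q_0^{1/2}\\
\text{B} & \alpha_0\epsilon_0\neq\beta_0^2 & R & u
\end{array}
\end{equation}
In case A1 we have $\gamma_0=0$ and $Q_0=-\frac12v^2$.
In case A2 we have $Q_0=\epsilon_0u-\frac12v^2-\gamma_0v'$, so that
$\mc V=\mb F[Q_0^{\pm1/2},v,Q_0',v',\dots]$.
In case B we have $Q_0=\frac12(\alpha_0\epsilon_0-\beta_0^2)$.
So $Q_0$ is always invertible in $\mc V$.

\begin{theorem}\label{thm:main}
Let $p_0=0$ and $h_0=v$, and let $H_0,H_1,\mc V,h_1$ be as in
\eqref{eq:normal} and \eqref{eq:cases}.
\begin{enumerate}[(a)]
\item
There exist $h_2,h_3,\ldots\in\mc V$ such that \eqref{eq:LM} holds
for all $n\geq0$.
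\item
For any such sequence, the functionals $\tint h_n$ are in involution for both
brackets, and the vector fields $P_n=H_0\delta h_n$ commute.
\item
Assume that $(\beta_1,\gamma_1,\epsilon_1)\neq(0,0,0)$ in case A1,
and that $H_1\neq0$ in case A2.
Then, for any such sequence, the $P_n$, $n\geq2$, are linearly independent
over $\mb F$, and so are the $\delta h_n$, $n\geq0$.
Hence the bi-Hamiltonian hierarchy $\frac{d}{dt_n}(u,v)=P_n$ is integrable.
\end{enumerate}
\end{theorem}

Part (b) is Lemma \ref{lem:lenard}. Parts (a) and (c) are proved in
Sections \ref{sec:4} and \ref{sec:5}. The proofs of (b) and (c) use only that
$\delta h_n\in\mc V^2$, so they also apply to densities chosen in an extension
of $\mc V$.

\subsection{Two first integrals}

For $f,g\in\mc V[[z]]$, define
\begin{equation}\label{eq:MN}
\begin{aligned}
M&=Vf-\gamma f'+\epsilon g\,,\\
N&=Uf^2+Vfg+\tfrac12\epsilon g^2+\gamma(fg'-f'g)
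+c\big(ff''-\tfrac12(f')^2\big)\,.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:integrals}
Let $H(f,g)=(X,Y)$. Then $M'=Y$ and $N'=fX+gY$. Moreover,
\begin{equation}\label{eq:elim}
\epsilon N-\tfrac12M^2-\gamma fM'=Qf^2+p\big(ff''-\tfrac12(f')^2\big)\,.
\end{equation}
\end{lemma}
\begin{proof}
We have $X=U'f+2Uf'+cf'''+Vg'+\gamma g''$ and $Y=(Vf)'-\gamma f''+\epsilon g'$,
so the first two identities follow by differentiating \eqref{eq:MN}.
Put $T=Vf-\gamma f'$ and $W=ff''-\frac12(f')^2$. Then
$$
M=T+\epsilon g\,,\qquad N=Uf^2+cW+Tg+\gamma fg'+\tfrac12\epsilon g^2\,.
$$
The terms containing $g$ cancel in the left side of \eqref{eq:elim}, leaving
$\epsilon Uf^2+\epsilon cW-\frac12T^2-\gamma fT'$. Finally,
$\frac12T^2+\gamma fT'=(\frac12V^2+\gamma V')f^2-\gamma^2W$.
\end{proof}

In particular, if $H(f,g)=0$, then $M$ and $N$ have constant coefficients, and
\begin{equation}\label{eq:GD}
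Qf^2+p\big(ff''-\tfrac12(f')^2\big)=\kappa\,,
\end{equation}
where $\kappa=\epsilon N-\frac12M^2\in\mb F[[z]]$.
Conversely, if $M'=N'=0$ and $f\neq0$, then $H(f,g)=0$.

\section{Construction of the bi-Hamiltonian hierarchies}\label{sec:4}

Choose constants $m,k\in\mb F$ and an invertible element $f_0\in\mc V$
as follows:
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
\text{case} & m & k & f_0\\ \hline
\text{A1} & 1 & 0 & v^{-1}\\
\text{A2} & 0 & \frac14\epsilon_0 & \frac12\epsilon_0Q_0^{-1/2}\\
\text{B} & \beta_0 & \frac12\alpha_0 & 1
\end{array}
$$
In each case $Q_0f_0^2=\epsilon_0k-\frac12m^2$.
If $\epsilon_0=0$, then also $V_0f_0=m\neq0$.

\begin{lemma}\label{lem:solve}
There exist $f=\sum_{n\geq0}f_nz^n$ and $g=\sum_{n\geq0}g_nz^n$ in $\mc V[[z]]$,
with the above $f_0$, such that $M=m$ and $N=k$.
\end{lemma}
\begin{proof}
Let $\epsilon_0\neq0$, and consider \eqref{eq:GD} with
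$\kappa=\epsilon k-\frac12m^2$. It holds at $z=0$.
Since $p_0=0$, its coefficient of $z^n$, $n\geq1$, expresses $2Q_0f_0f_n$
in terms of $f_0,\dots,f_{n-1}$ and their derivatives.
As $Q_0f_0$ is invertible, this determines $f$.
As $\epsilon$ is invertible in $\mb F[[z]]$, we can define $g$ by $M=m$.
Then \eqref{eq:elim} gives $N=k$.

Let $\epsilon_0=0$, hence $\gamma_0=0$. The equation $M=m$ holds at $z=0$.
Its coefficient of $z^n$, $n\geq1$, expresses $V_0f_n$ in terms of the
$f_j,g_j$ with $j<n$. The coefficient of $z^n$, $n\geq0$, in $N=k$ expresses
$V_0f_0g_n=mg_n$ in terms of $f_0,\dots,f_n$ and $g_0,\dots,g_{n-1}$.
So we determine $g_0,f_1,g_1,f_2,\dots$ in turn.
\end{proof}

The series $f$ is invertible in $\mc V[[z]]$, so we may define
\begin{equation}\label{eq:S}
S=Uf+Vg+\frac1f\Big(\frac\epsilon2g^2-\gamma f'g-\frac c2(f')^2+k-mg\Big)
\in\mc V[[z]]\,.
\end{equation}

\begin{lemma}\label{lem:action}
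We have $\delta S=a\,(f,g)$.
\end{lemma}
\begin{proof}
Regard $S$ as a function of $U,V,f,f',g$. Then
$\frac{\partial S}{\partial g}=\frac{M-m}{f}$,
$\frac{\partial S}{\partial f'}=-\frac{\gamma g+cf'}{f}$, and
\begin{align*}
f^2\Big(\frac{\partial S}{\partial f}
-\Big(\frac{\partial S}{\partial f'}\Big)'\Big)
&=Uf^2-\tfrac12\epsilon g^2+\gamma fg'+c\big(ff''-\tfrac12(f')^2\big)-k+mg\\
&=N-k-g(M-m)\,.
\end{align*}
Since $M=m$ and $N=k$, the chain rule reduces to
\begin{equation}\label{eq:Sdot}
\dot S=f\dot U+g\dot V+\Big(\frac{\partial S}{\partial f'}\,\dot f\Big)'\,,
\end{equation}
and $\dot U=a\dot u$, $\dot V=a\dot v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
For $n\geq1$, let $h_{n+1}\in\mc V$ be the coefficient of $z^n$ in $S/a$.
By Lemma \ref{lem:action}, $\delta h_{n+1}=(f_n,g_n)$.
This formula also holds for $n=0$, with $h_1$ as in \eqref{eq:cases}:
\begin{itemize}
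\item
in case A1, the constant term of $S$ is $h_1$;
\item
in case A2, $M=0$ gives $g_0=(\gamma_0f_0'-vf_0)/\epsilon_0$,
so $(f_0,g_0)=\delta Q_0^{1/2}$;
\item
in case B, we get $g_0=0$ from $M=m$ if $\epsilon_0\neq0$,
and from $N=k$ if $\epsilon_0=0$, so $(f_0,g_0)=\delta u$.
\end{itemize}
By Lemma \ref{lem:integrals}, $H(f,g)=0$.
Also, $\delta h_0=(0,1)$ is killed by both $H_0$ and $H_1$.
Together these are the equations \eqref{eq:LM}.
\end{proof}

\section{Linear independence}\label{sec:5}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
The series $\xi=\sum_{n\geq0}\delta h_{n+1}z^n$ satisfies $H\xi=0$,
and $H_1\xi_n=P_{n+2}$. Suppose that these vectors are linearly dependent.
Lemma \ref{lem:truncate} gives a \emph{polynomial} $(f,g)\in\mc V^2[z]$
in the kernel of $H$, with $f|_{z=0}=\frac{\delta h_1}{\delta u}\neq0$.
It satisfies \eqref{eq:GD}, with $\kappa\in\mb F[z]$.

We claim that $p=0$. Suppose not. If $f$ has a top variable $w$, apply
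$\frac{\partial}{\partial w''}$ to \eqref{eq:GD}.
Since $Q$ involves only $u,v,v'$, \eqref{eq:top} gives
$pf\frac{\partial f}{\partial w}=0$, which is false.
So $f$ depends on none of the variables. Applying
$\frac{\partial^2}{\partial v^2}$ to \eqref{eq:GD}, we then get $a^2f^2=0$,
which is false as well.

Thus $Qf^2=\kappa$, and $\kappa\neq0$. Every root of the polynomial $Q$,
in an algebraic closure of the field of fractions of $\mc V$,
is a root of $\kappa$, hence algebraic over $\mb F$.
So the coefficients of $Q/Q_0$ are algebraic over $\mb F$.
They lie in $\mb F(u,v,v')$, hence in $\mb F$. Therefore
$$
Q=\lambda Q_0\quad\text{for some }\lambda\in\mb F[z]\,.
$$
Comparing the coefficients of $v^2$, we get $a^2=\lambda a_0^2$.
This is impossible in case B. In case A it gives $\lambda=1$, that is,
$$
Q=(\epsilon_0-z\epsilon_1)\big(u-\tfrac12z\alpha_1\big)
-\tfrac12(v-z\beta_1)^2-(\gamma_0-z\gamma_1)v'
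$$
does not depend on $z$. The coefficients of $u,v,v'$ show that
$\epsilon_1=\beta_1=\gamma_1=0$, contrary to the assumption in case A1.
The remaining term gives $\epsilon_0\alpha_1=0$, and $p=0$ gives
$\epsilon_0c_1=0$. In case A2 this means $H_1=0$, again a contradiction.

So the $P_n$, $n\geq2$, are independent.
Finally, if $\sum_{n\geq0}b_n\delta h_n=0$, then applying $H_1$ gives
$\sum_{n\geq1}b_nP_{n+1}=0$. Hence $b_n=0$ for $n\geq1$, and then $b_0=0$.
\end{proof}

\section{Concluding remarks}\label{sec:6}

The proof of Theorem \ref{thm:main} is complete. We end by showing that the
choices made in it do not matter and that its hypotheses are needed.

\begin{remark}\label{rem:unique}
The kernel of $H_0$ in $\mc V^2$ is spanned by $\delta h_0$ and $\delta h_1$.
Indeed, let $H_0(\phi,\psi)=0$. By \eqref{eq:elim} at $z=0$, $Q_0\phi^2$ is
constant, hence so is $\phi/f_0$. After subtracting a multiple of $\delta h_1$
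we have $\phi=0$ and $\epsilon_0\psi'=V_0\psi'+\gamma_0\psi''=0$.
This forces $\psi'=0$, since $\epsilon_0=0$ implies $\gamma_0=0$ and $V_0\neq0$.

It follows by induction that any other way of running the recursion from
$h_0,h_1$ can be continued indefinitely, and that it changes $\delta h_n$ only
by a linear combination of $\delta h_0,\dots,\delta h_{n-1}$.
So our hierarchies are those of \cite{DSKT14}.
\end{remark}

\begin{remark}\label{rem:sharp}
The assumption in Theorem \ref{thm:main}(c) cannot be weakened.
This is clear in case A2. In case A1 with $\beta_1=\gamma_1=\epsilon_1=0$,
we have $f=v^{-1}$ and
$$
S=h_1+z\Big(\frac{c_1}{2}\frac{(v')^2}{v^3}-\frac{\alpha_1}{2v}\Big)\,.
$$
Thus $h_n=0$ for $n\geq3$, and by Remark \ref{rem:unique} the gradients of any
solution span a space of dimension at most $3$.
This case has to be excluded from \cite[Prop.4.1]{DSKT14}, whose statement asks
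only for $H_1\neq0$. The proof given there for case A1 takes $H_1$
non-degenerate, which implies our assumption.
\end{remark}

\begin{remark}\label{rem:densities}
By \eqref{eq:MN} and $N=k$, we have $S=(2k-mg)/f-(cf'+\gamma g)'$.
So in case A2 one may take
$\sum_{n\geq0}h_{n+1}z^n=\frac{\epsilon_0}{2f}$,
where $f$ solves \eqref{eq:GD} with $\kappa=\frac14\epsilon_0\epsilon$.
These densities lie in $R[Q_0^{-1/2}]$, which is the conjecture
of \cite[Rem.4.2]{DSKT14}.
\end{remark}

Finally, the condition $p_0=0$ is necessary, as was found in
\cite[Sec.3 and 5]{DSKT14}. Here $\mc V$ may be any algebra of differential
functions in $u,v$ that is a domain. It may contain non-constant
\emph{quasiconstants}, that is, elements such as $e^x$ that are killed by all
$\frac{\partial}{\partial u^{(n)}}$ and $\frac{\partial}{\partial v^{(n)}}$.

\begin{proposition}\label{prop:converse}
Let $a\neq0$ and $p_0\neq0$. If $(f,g)\in\mc V^2[[z]]$ and $H(f,g)=0$,
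then $f=0$ and $g'=0$. Hence, for every infinite solution of \eqref{eq:LM},
all the $\delta h_n$ are constant multiples of $\delta v$.
\end{proposition}
\begin{proof}
Suppose that $f\neq0$. It satisfies \eqref{eq:GD} with $\kappa'=0$,
and after dividing $f$ by a power of $z$ we may assume $f_0\neq0$.
Suppose that $f_n$ is the first coefficient that is not a quasiconstant,
and let $w$ be a top variable of $f_n$.
Applying $\frac{\partial}{\partial w''}$ to the coefficient of $z^n$ in
\eqref{eq:GD}, we get $p_0f_0\frac{\partial f_n}{\partial w}=0$, which is false.
So all $f_n$ are quasiconstants, and $\frac{\partial^2}{\partial v^2}$ gives
$a^2f^2=0$, a contradiction.

Hence $f=0$, and $\phi=g'$ satisfies $\epsilon\phi=V\phi+\gamma\phi'=0$.
If $\epsilon\neq0$, we are done. Otherwise $\gamma_0\neq0$.
The same argument, applied to $V\phi+\gamma\phi'=0$ with
$\frac{\partial}{\partial w'}$, shows that all coefficients of $\phi$ are
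quasiconstants. Then $\frac{\partial}{\partial v}$ gives $a\phi=0$.
\end{proof}

\end{document}
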